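# Exact results for the channel size distribution of hard spheres in equilibrium and jammed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The channel size distribution of equal hard spheres, so far studied numerically, is treated exactly. In every equilibrium state, fluid or crystalline, its density is bounded and decays as $\exp[-Z\nu x^3/4+O(x^{5/2})]$, where $x$ is the scaled channel size, $\nu$ the volume fraction and $Z$ the compressibility factor. The distribution is therefore never Gaussian, and it distinguishes any two equilibrium states of different pressure. The peak at $x=1$, which has been read as hidden two-dimensional order in random close packings, is shown to need no such order. A geometric factor produces an inverse square-root divergence even for maximally random cages. A sharp inequality, valid in every packing in force balance, bounds the peak from below by the abundance of weak forces.

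## I. Introduction

Hard spheres are the standard reference model for liquids, colloids, glasses and granular matter. Their behavior is fixed by geometry alone, so one would like geometric measures that identify the state of the system and have a definite physical meaning. Pair correlations give only part of this information, and many measures are built instead on the voids and on the openings between them [1].

Ogarko, Rivas and Luding [2] introduced one such measure, the size distribution of the channels formed by triples of neighbors of a particle. In simulations they found that it separates gaseous, liquid, crystalline and glassy states, and that a Gaussian fits it well in the dilute gas. In glassy jammed states they found a strong peak where the channel has the size of the particle. They attributed it to an excess of four coplanar particles, suggesting hidden planar order. They left open the cause of this peak and the relation of the distribution to thermodynamics.

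Several other lines of work bear on these questions. The cost of a large spherical cavity is governed by the pressure, as is known from scaled particle theory and nearest-neighbor statistics [3,4]. For Poisson points, the probability of a large Delaunay cell is governed by a geometric extremal problem [5]. The law of a triangle with independent uniform vertices on a sphere is classical [6,7]. Finally, weak forces in jammed packings have been traced to "bucklers", particles with three nearly coplanar contacts and a weak fourth one [8,9]. We use all four ideas. To our knowledge, none has been applied to channel sizes.

In the following we address both questions analytically. For equilibrium states we obtain the exact tail of the distribution at every density, from a sharp inequality for the volume of three intersecting balls. For packings with contacts we separate the peak into a universal singular factor and a correlation function, and prove that the peak occurs without planar order. We then show that weak forces necessarily contribute to it.

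## II. Method of analysis

We consider non-overlapping spheres of radius $r=1/2$ in three dimensions, with number density $n$ and volume fraction $\nu=\pi n/6$. Two particles are neighbors if they share a Delaunay edge. Only two standard properties of this relation are needed:

1. The centers of two neighbors lie on the boundary of an open ball that contains no center.
2. Two particles are neighbors if the closed ball having their connecting segment as a diameter contains no other center. In particular, touching particles are neighbors.

As in Ref. [2], three neighbors of a central particle define a *channel* if their triangle has no angle above $90^\circ$. For equal spheres the channel is concentric with the circumcircle of the triangle. If the circumradius is $\rho$, the channel radius is $R=\rho-r$, and the scaled size is

$$x=R/r=2\rho-1. \tag{1}$$

The *enclosing radius* of a set is the radius of the smallest ball containing it. For a non-obtuse triangle it equals $\rho$.

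Let $m(x)\,dx$ be the mean number of channels per particle with size in $dx$. Normalizing $m$ gives the distribution $f$ of Ref. [2]. We measure the peak by $M(\delta)$, the mean number of channels per particle with $1-\delta\le x\le1$. A histogram bin of width $\delta$ ending at unity has height proportional to $M(\delta)/\delta$.

A *contact channel* is one whose three spheres all touch the central particle. Their centers then lie on the unit sphere around it. If their plane is at distance $h$ from its center, then $\rho^2=1-h^2$, so

$$x=2\sqrt{1-h^2}-1,\qquad h=\tfrac12\sqrt{(1-x)(3+x)}. \tag{2}$$

We call $h$ the *height* of the channel. The four particles are coplanar when $h=0$.

## III. Ensemble details

Infinitely slow compression is represented by the translation-invariant Gibbs states of infinite volume, at any activity $0<\zeta<\infty$. We call these equilibrium states. We assume neither uniqueness nor decay of correlations, so crystals averaged over translations are included.

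Let $X$ be the random set of centers, and $\Xi(U)$ the grand partition function for centers confined to a region $U$. We use three standard facts [10,11].

* The pressure is given by $\beta P=\lim_{L\to\infty}L^{-3}\ln\Xi([0,L]^3)$. We write $Z=\beta P/n$.
* Given the centers outside a bounded region $U$, the probability that $U$ contains no center is $1/\Xi(U')$. Here $U'$ is the part of $U$ not excluded by the outside spheres.
* By the Georgii–Nguyen–Zessin identity, the mean of a sum over ordered $k$-tuples of distinct particles equals $\zeta^k$ times the integral over $k$ inserted positions. The summand is evaluated after the insertion and averaged over $X$, and it counts as zero if there is an overlap.

Jammed states are represented by packings in which repulsive normal forces balance on every particle that is not a rattler. No particular protocol is assumed.

As a reference without planar order we use the *random cage*. It consists of a central sphere and $z$ touching spheres, with directions $\mathbf u_1,\dots,\mathbf u_z$ drawn independently and uniformly, conditioned on two events. The spheres must not overlap, and the directions must not lie in a closed hemisphere. This is the maximum-entropy environment of a trapped particle with $z$ contacts.

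## IV. Results and discussion

We first follow the equilibrium states from the gas to the crystal, and then turn to disordered packings with contacts.

### A. Crystallization path

**Result 1.** *In every equilibrium state the channel sizes have a bounded density $f$, which is bounded away from zero near $x=1$. As $x\to\infty$,*

$$\ln f(x)=-\frac{\pi\beta P}{24}\,x^3+O(x^{5/2})=-\frac{Z\nu}{4}\,x^3+O(x^{5/2}). \tag{3}$$

Constants may depend on $\zeta$. A large channel requires three empty balls through the central particle, one for each neighbor. The coefficient in Eq. (3) comes from the least volume that these balls can occupy:

*If three closed balls have a common point and their union has enclosing radius $T$, then the volume of the union satisfies*

$$V\ge \pi T^3/3. \tag{4}$$

Equality holds for two tangent balls of diameter $T$, with the third equal to one of them. This void has a quarter of the volume of a spherical cavity of the same enclosing radius. We prove Eq. (4) first, and then Eq. (3).

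**Two balls.** If one ball contains the other, Eq. (4) is immediate. Otherwise the plane in which their surfaces meet, or their common tangent plane, cuts the union into two caps. Their heights satisfy $H_1+H_2=2T$. A cap of height $H$ in a ball of radius $b\ge H/2$ has volume $\pi H^2(b-H/3)\ge\pi H^3/6$. Since $H_1^3+H_2^3\ge2T^3$, Eq. (4) holds for two balls.

**Three balls.** Scale so that the smallest enclosing ball is the unit ball at the origin, and suppose that $V<\pi/3$. Every radius then satisfies $b_i<4^{-1/3}<0.63$, so each ball touches the unit sphere at most once.

The origin lies in the convex hull of the touching points. No two of these are antipodal, by the two-ball case. Hence there are three touching points $\mathbf e_i$, and they form an acute triangle on a great circle. Label them so that its angles are $A_1\le A_2\le A_3<\pi/2$. The centers of the balls are $\mathbf c_i=(1-b_i)\mathbf e_i$.

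Shrink the balls, keeping them tangent at the $\mathbf e_i$, until $b_1+b_2+b_3$ is minimal subject to their having a common point $\mathbf q$. This does not increase $V$. By minimality, $\mathbf q$ lies on all three surfaces. It also lies in the triangle $\mathbf c_1\mathbf c_2\mathbf c_3$, since otherwise the nearest point of that triangle would be interior to all three balls.

For the unit vector $\mathbf e(\varphi)$ at azimuth $\varphi$ in the plane of the centers, put

$$k(\varphi)=\max_i\,(\mathbf c_i-\mathbf q)\cdot\mathbf e(\varphi)\ge0 .$$

In spherical coordinates about $\mathbf q$, the union extends to distance $2k(\varphi)\sin\vartheta$. Integration over $\vartheta$ gives

$$V=\pi\int_0^{2\pi}k^3\,d\varphi .$$

Where the maximizing index is constant we have $k''=-k$, and so $k^3=-(k^2k'+\tfrac23k'^3)'$. The integral is therefore the sum of the jumps of $k^2k'+\tfrac23k'^3$ at the outer normals of the three sides.

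Consider the side $\mathbf c_2\mathbf c_3$, of length $d_1$, and put $S_1=b_2+b_3\ge d_1$. Let $y$ and $s$ be the normal and tangential coordinates of its midpoint relative to $\mathbf q$. At the outer normal $k=y$, while $k'$ jumps from $s-d_1/2$ to $s+d_1/2$. This side thus contributes $d_1(y^2+2s^2+d_1^2/6)$. By the formula for the median of a triangle,

$$y^2+s^2=\tfrac12(b_2^2+b_3^2)-\tfrac14d_1^2\ge\tfrac14(S_1^2-d_1^2).$$

The contribution is therefore at least $d_1(3S_1^2-d_1^2)/12\ge d_1S_1^2/6$. With cyclic notation,

$$V\ge\frac\pi6\,(w_1+w_2+w_3),\qquad w_j=d_jS_j^2. \tag{5}$$

It remains to show that $w_1+w_2+w_3\ge2$.

Projecting each side onto the corresponding side of $\mathbf e_1\mathbf e_2\mathbf e_3$ gives $d_j\ge(2-S_j)\sin A_j$. Together with $S_j\ge d_j$, this implies

$$S_j\ge\sigma_j:=\frac{2\sin A_j}{1+\sin A_j}=1-\tan^2\Big(\frac\pi4-\frac{A_j}2\Big).$$

The function $(2-S)S^2$ increases on $[0,4/3]$, and $S_j<1.26$. Hence

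$$w_j\ge(2-S_j)S_j^2\sin A_j\ge\sigma_j^3. \tag{6}$$

Put $t=\tan(A_1/2)$, so that $\sigma_1=4t/(1+t)^2$. The positive angles $\pi/4-A_2/2$ and $\pi/4-A_3/2$ add up to $A_1/2$. As $\tan^2$ is superadditive in this range, $\sigma_2+\sigma_3\ge2-t^2$. Using $\sigma^3\ge3\sigma-2$ we obtain

$$w_2+w_3\ge2-3t^2 .$$

There are three cases.

* If $t\le0.1$, then $S_1=S_2+S_3-2b_1\ge1.99-1.26=0.73$. The first inequality in Eq. (6) gives $w_1\ge0.67\sin A_1\ge0.67\,t\ge3t^2$.
* If $0.1\le t\le0.45$, then $w_1\ge64t^3/(1+t)^6\ge3t^2$. Indeed, $64t-3(1+t)^6$ is concave and positive at both ends of the interval.
* If $t\ge0.45$, then $\sigma_2\ge\sigma_1>0.85$. Also $\sigma_3>0.92$, because $A_3\ge\pi/3$. The sum of the $w_j$ exceeds $2(0.85)^3+(0.92)^3>2$.

In each case Eq. (5) contradicts $V<\pi/3$. This proves Eq. (4).

**Cost of a void.** Let $U$ be a union of at most three balls with radii at most $T$. We claim that, uniformly in $U$,

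$$\ln\mathrm{Prob}(X\cap U=\emptyset)=-\beta P\,|U|+O(T^{5/2}). \tag{7}$$

The function $\Xi$ is increasing and submultiplicative, and it factorizes over regions at distance at least one. Filling a large cube with cubes of side $L$, first without gaps and then with unit gaps, gives

$$\beta PL^3\le\ln\Xi([0,L]^3)\le\beta P(L+1)^3 .$$

Let $U^-$ consist of the points of $U$ farther than one from its complement. By Sec. III, the void probability lies between $1/\Xi(U)$ and $1/\Xi(U^-)$. Cover $U$ by grid cubes of side $L$, and fill $U^-$ with such cubes separated by unit gaps. Both $\ln\Xi(U)$ and $\ln\Xi(U^-)$ are then $\beta P|U|+O(T^2L+T^3/L)$. Taking $L=\sqrt T$ proves Eq. (7).

Now let $E(T)$ be the probability that there exist three open balls, free of centers and with the origin on their boundaries, whose union has enclosing radius at least $T$. Contracting the balls toward the origin keeps them empty, so we may take the enclosing radius to be exactly $T$. By Eq. (4), their union has volume at least $\pi T^3/3$.

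Replace each ball by one inside it with center in $\mathbb Z^3$ and integer radius, discarding any ball of radius below two. This loses a volume $O(T^2)$ and leaves only $O(T^{12})$ possible unions. Summing Eq. (7) over them gives

$$E(T)\le\exp\big[-\tfrac\pi3\beta PT^3+O(T^{5/2})\big]. \tag{8}$$

**Upper bound.** For $a=(\mathbf a_1,\mathbf a_2,\mathbf a_3)$, insert spheres at $\mathbf 0,\mathbf a_1,\mathbf a_2,\mathbf a_3$. Let $W(a)$ be the probability that there is no overlap and that all three $\mathbf a_i$ are neighbors of $\mathbf 0$.

Write a non-obtuse triple as $a=\rho\omega$, where $\omega$ has unit circumradius, so that $da=\rho^8d\rho\,d\omega$. The insertion identity of Sec. III shows that the density exists and equals

$$m(x)=\frac{\zeta^4}{12n}\,\rho^8\int W(\rho\omega)\,d\omega,\qquad\rho=\frac{1+x}2. \tag{9}$$

Put $|\omega|=\max_i|\boldsymbol\omega_i|$. By property 1 of Sec. II, the event defining $W$ provides three empty balls through the origin. Their closures contain $\mathbf 0$ and all the $\mathbf a_i$, so

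$$W(\rho\omega)\le E\big(\rho\max\{1,|\omega|/2\}\big).$$

The set $|\omega|\le\ell$ has measure $O(\ell^9)$. Therefore

$$m(x)\le C\rho^8\sum_{j\ge1}j^9E(j\rho).$$

Non-overlap gives $m=0$ for $\rho<1/2$. Equation (8) now shows that $m$ is bounded and integrable, and it gives the upper bound in Eq. (3).

**Lower bound.** For large $T$, consider the triples whose points lie within $1/(100T)$ of

$$(-T,0,0),\qquad(T,1,0),\qquad(T,-1,0).$$

At these reference positions, all the products $(\mathbf a_i-\mathbf a_j)\cdot(\mathbf a_l-\mathbf a_j)$ and $\mathbf a_j\cdot(\mathbf a_j-\mathbf a_i)$ with distinct indices are at least 2. They remain positive under the allowed displacements. The triangle is thus acute, and $\mathbf a_j$ lies outside the closed ball with diameter $[\mathbf 0,\mathbf a_i]$.

These triples have circumradius $T+O(1/T)$ and fill a volume of order $T^{-9}$. The corresponding $\omega$ therefore have measure at least $cT^{-18}$. Rescale each triple to circumradius exactly $T$. This preserves the signs above and moves the points by $O(1/T)$.

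Suppose that $X$ avoids the two balls of radius $T/2+2$ centered at $(\pm T/2,0,0)$. The insertion then creates no overlap, and all three $\mathbf a_i$ are neighbors of $\mathbf 0$ by property 2. The two balls have total volume $\pi T^3/3+O(T^2)$. Equations (7) and (9), with $\rho=T$, give the lower bound in Eq. (3).

Finally, take an equilateral triangle with $\rho$ near one, and put the origin on its axis at unit distance from its plane. The same products are positive, and the four spheres are separated. A fixed ball around this configuration is empty with positive probability. Hence $W$ is bounded below on a neighborhood of it, and $m$ is bounded below near $x=1$. This completes the proof of Result 1. ∎

Equation (3) gives the thermodynamic relation asked for in Ref. [2]:

$$\beta P=-\frac{24}{\pi}\lim_{x\to\infty}\frac{\ln f(x)}{x^3}. \tag{10}$$

As a function of $\ln\zeta$, the quantity $\beta P$ is convex and positive, and it vanishes as $\zeta\to0$. It is therefore strictly increasing. *Two equilibrium states can have the same channel size distribution only if they coincide or coexist.* The Gaussian of Ref. [2] may fit the central range well, but it is not the exact law at any density.

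Result 1 also gives $c\delta\le M(\delta)\le C\delta$ for small $\delta$ at every finite pressure. At close packing the behavior changes. In any stacking of triangular layers, the six contacts of a particle within its layer contain two equilateral triples with $h=0$. Thus $M(\delta)\ge2$ for all $\delta$, and this planar order appears as a delta function at unity.

### B. Glassification path

Equation (2) gives $1-x\simeq h^2$ near coplanarity. A bin of width $0.01$, as used in Ref. [2], thus collects all heights up to about a tenth of a diameter. As with a van Hove singularity [12], a peak can arise from this change of variable alone.

To separate this effect from structure, consider first three independent uniform directions. Their law is known [6,7], and we recall the short derivation. The area element of the unit sphere is $d\xi\,d\varphi$, where $\xi$ is the coordinate along an axis. Take the axis normal to the plane of the triple. The Jacobian from the offset and two tilts of this plane to $(\xi_1,\xi_2,\xi_3)$ is twice the area of the triangle. This area is $1-h^2$ times a function of the azimuths.

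The azimuths are therefore independent of $h$, and $h$ has density $\frac32(1-h^2)$ on $[0,1]$. The triangle is acute with probability $1/2$ [7]. Channels consequently occur with height density

$$p_0(h)=\tfrac34(1-h^2).$$

For a general ensemble, let $p(h)\,dh$ be the mean number of contact channels per particle with height in $dh$, whenever this density exists. In analogy with the pair correlation function, define

$$g(h)=p(h)/p_0(h).$$

For $z$ uncorrelated contacts, $g=\binom z3$ at all heights. Since $|dh/dx|=\rho/(2h)$, the contact channels contribute to $m$ the term

$$m_{\rm c}(x)=\frac{3}{32}\,\frac{(1+x)^3}{\sqrt{(1-x)(3+x)}}\;g\big(h(x)\big),\qquad x<1. \tag{11}$$

All structural information is in $g$. The prefactor is universal and diverges at unity. For uncorrelated contacts it already places about 15% of the contact channels in $0.99\le x\le1$. Excluded volume and caging do not remove the divergence.

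**Result 2.** *For the random cage with $4\le z\le9$, the function $g$ is bounded and has a positive limit $g(0)$. Consequently,*

$$m_{\rm c}(x)\sim\frac{3g(0)}{8\sqrt{1-x}}\qquad(x\uparrow1). \tag{12}$$

*There is a homogeneous, isotropic packing, with independent structure beyond a finite distance and almost surely no four coplanar centers, for which $M(\delta)\ge c\sqrt\delta$ at small $\delta$.*

To prove this, let $\mathcal C$ be the event that $z$ independent directions satisfy the two cage conditions of Sec. III. By Bayes' rule,

$$g(h)=\binom z3\,\frac{\mathrm{Prob}(\mathcal C\mid\mathbf u_1\mathbf u_2\mathbf u_3\text{ acute, of height }h)}{\mathrm{Prob}(\mathcal C)}. \tag{13}$$

Orient the triple so that it lies at height $h$ above the equator. The law of its azimuths, and that of the other directions, does not depend on $h$. We may therefore fix them and let $h\to0$.

The triangle is acute, so the cone spanned by the triple expands to fill the open upper half-space. If another direction lies strictly below the equator, its opposite is eventually inside this cone, and the particle is caged. If none does, the particle is not caged. The indicator of non-overlap converges almost surely to its value at $h=0$.

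By dominated convergence, the conditional probability in Eq. (13) has a limit. It is the probability that there is no overlap at $h=0$ and that at least one direction lies below the equator.

This probability is positive. Put the triple on the equator at azimuths $0^\circ,120^\circ,240^\circ$. Choose the other $z-3$ directions among the six points with latitude $\pm45^\circ$ and azimuth $60^\circ,180^\circ,300^\circ$, including a southern one. All scalar products between distinct directions are at most $\sqrt2/4<1/2$, so the conditions hold on a neighborhood of this arrangement. It follows also that $\mathrm{Prob}(\mathcal C)>0$, so $g$ is bounded, and Eq. (11) gives Eq. (12).

For the last assertion, start from a Poisson process and delete every point that has another within distance 4. Place an independent random cage at each remaining point. The result is a homogeneous, isotropic packing with a finite range of dependence. Coplanarity of four centers is a nontrivial analytic condition on positions and directions that have a density, so it has probability zero. A fraction $1/(z+1)$ of the particles are cage centers, and Eq. (12) applies to each of them. ∎

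A divergent peak at unity, produced by triples that touch the central particle, is therefore compatible with a complete absence of planar order. The random cage, however, models only one particle's environment. The next result holds in the jammed packing itself and needs no statistical assumption.

Consider a particle with $z\ge3$ balanced forces $F_1\ge\dots\ge F_z>0$, so that $\sum_iF_i\mathbf u_i=\mathbf 0$. Define

$$\tau=\frac{\big|\sum_{i>3}F_i\mathbf u_i\big|}{F_1+F_2+F_3}.$$

For four contacts, $\tau$ is the weakest force divided by the sum of the other three. Let $Q(s)$ be the fraction of all particles that have $z\ge3$ and $\tau\le s$.

**Result 3.** *Every such particle has a contact channel of height $h\le\tau$. Hence, in every packing in force balance,*

$$M(\delta)\ge Q\Big(\sqrt{\delta-\delta^2/4}\Big),\qquad0<\delta<1. \tag{14}$$

*The bound $h\le\tau$ is attained for every $0<\tau\le1/3$.*

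By force balance, the point

$$\frac{F_1\mathbf u_1+F_2\mathbf u_2+F_3\mathbf u_3}{F_1+F_2+F_3}$$

of the triangle $\mathbf u_1\mathbf u_2\mathbf u_3$ is at distance $\tau$ from the center of the particle. Consider the point of the triangle nearest to that center. If it is interior to the triangle, it is the foot of the perpendicular, and hence the circumcenter. The triangle is then acute and has $h\le\tau$.

Otherwise the nearest point lies on a side, which is a chord of length at least $2\sqrt{1-\tau^2}$. Let $\mathbf u_a\mathbf u_b$ be the longest chord among the $z$ contacts. There is a third contact with $\mathbf u_c\cdot(\mathbf u_a+\mathbf u_b)\le0$. This is trivial if $\mathbf u_a=-\mathbf u_b$. If not, both $\mathbf u_a$ and $\mathbf u_b$ have positive components along their sum, and force balance requires a negative one. It follows that

$$(\mathbf u_a-\mathbf u_c)\cdot(\mathbf u_b-\mathbf u_c)=1+\mathbf u_a\cdot\mathbf u_b-\mathbf u_c\cdot(\mathbf u_a+\mathbf u_b)\ge0 .$$

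The angle opposite the longest side is not obtuse, so this triple is a channel. Its circumradius is at least $\sqrt{1-\tau^2}$, which again means $h\le\tau$. Equation (2) then gives Eq. (14).

For equality, fix $0<h\le1/3$ and take

$$\mathbf u_j=\Big(\sqrt{1-h^2}\cos\tfrac{2\pi j}3,\ \sqrt{1-h^2}\sin\tfrac{2\pi j}3,\ h\Big),\quad j=1,2,3,\qquad\mathbf u_4=(0,0,-1).$$

Place spheres on $\Lambda\cup(\Lambda+\mathbf u_4)$, where $\Lambda$ is the lattice generated by the $\mathbf u_j-\mathbf u_4$. This flattened diamond structure consists of triangular layers with lattice constant $\sqrt{3(1-h^2)}>1$. Successive layers alternate between separation $h$ with lateral offset $\sqrt{1-h^2}$, and separation $1$ with no offset. It is therefore a packing with four contacts per sphere.

The forces $1,1,1,3h$ balance on every sphere, so $\tau=h$. One contact triple has height $h$, and the other three have height $\sqrt{(1-h)/(5+3h)}\ge1/3$. The smallest height is thus exactly $\tau$. ∎

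If $Q(s)\ge cs^{1+\theta}$ at small $s$, Eq. (14) gives

$$\frac{M(\delta)}{\delta}\ge c'\,\delta^{-(1-\theta)/2}, \tag{15}$$

which diverges for every $\theta<1$. The exponent cannot be improved for contact channels: it is attained by mixing the diamond structures above with weight proportional to $h^\theta dh$. For $0<\theta<1$ this mixture has $g(0)=0$. The peak can therefore diverge even when nearly coplanar configurations are *depleted*.

Simulations of random jammed packings find that the weak force on a buckler has density proportional to $F^\theta$, with $\theta\approx0.17$ [8,9]. If, as in that picture, the other three forces are of typical size, then Eq. (15) applies with exponent about $0.41$. The same combination $(1-\theta)/2$ equals the exponent of the near-contact gap distribution at marginal stability [8]. These force statistics are a numerical input from the cited works, whereas Eq. (14) does not depend on them.

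## V. Conclusions

The channel size distribution was proved to determine the pressure of every equilibrium state of hard spheres. Its ability to distinguish states, observed numerically in Ref. [2], thus holds for any two equilibrium states that do not coexist.

The feature at unity has different origins in different states, and these are reflected in how its weight depends on the bin width:

| State | Channels per particle in $[1-\delta,1]$ |
|---|---|
| Equilibrium at finite pressure | of order $\delta$ |
| Force balance with $Q(s)\ge cs^{1+\theta}$ | at least of order $\delta^{(1+\theta)/2}$ |
| Random cage (contact channels) | $\sim\frac34g(0)\,\delta^{1/2}$ |
| Close-packed stacking | at least 2 |

The peak is therefore not, by itself, evidence of hidden two-dimensional order. The appropriate test is to divide out the universal factor in Eq. (11) and compare $g(h)$ with the random-cage value, Eq. (13).

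Two limitations remain. Equation (3) is asymptotic, and at high density it concerns channels too rare for direct sampling. We have also not computed $g(h)$ for any particular compression protocol, so we do not exclude additional correlations in random close packings. Measuring $g(h)$ would show whether any preference for coplanarity survives once geometry and force balance are accounted for.
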